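# A short proof of the near-optimal memory–regret tradeoff for the experts problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Rubinstein proved that $S$ words of memory suffice for regret $\widetilde O(\sqrt{nT/S})$ with $n$ experts over $T$ days, against an oblivious adversary. We give a new algorithm with a short, elementary proof of this theorem, for the full range of $S$ and with the same high-probability guarantee. The core is a four-line procedure that stores $O(\log T)$ experts. It removes an $\Omega(1/\log^2 T)$ fraction of the regret of any given baseline, up to an additive error. Stacking independent copies gives expected regret $O(\sqrt{nT}\log T)$ with $O(\log^4 T)$ words.

## 1. Introduction

There are $n$ experts and $T$ days. On day $t$ the learner picks an expert $i_t\in[n]$ and then sees a loss vector $\ell_t\in[0,1]^n$. Its regret is
$$\sum_{t=1}^T\ell_t(i_t)-\min_{i\in[n]}\sum_{t=1}^T\ell_t(i).$$
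The adversary is *oblivious*: the losses are fixed in advance. If they are random, we condition on them.

Memory is counted in words, each holding an index or a number. Section 5 checks that $O(\log (nT))$ bits per word suffice. We write $\log$ for $\log_2$.

**Theorem 1.** *There is an absolute constant $C$ such that the following holds. Let $n,T\ge2$, $0<\delta\le 1/2$, and $C\log^4T\,\log(1/\delta)\le S\le n$. There is an algorithm that always uses at most $S$ words and, on every fixed loss sequence, has regret*
$$O\!\left(\sqrt{\frac{nT}{S}}\;\log^3T\,\sqrt{\log(n/\delta)}\right)$$
*with probability at least $1-\delta$.*

Take $\delta=(nT)^{-\log(nT)}$. For every $S$ with $C\log^6(nT)\le S\le n$, the regret is then $O(\sqrt{nT/S}\,\log^4(nT))$ with probability $1-(nT)^{-\omega(1)}$. This is the main theorem of Peng and Rubinstein [PR23, Theorem 1.1]. As in their paper, one pass over each loss vector suffices. Their separate theorems on adaptive adversaries are not treated here.

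### Previous work

Srinivas, Woodruff, Xu and Zhou [SWXZ22] introduced the problem. They showed that the tradeoff $\sqrt{nT/S}$ cannot be improved by more than logarithmic factors, and attained it for losses in random order. Peng and Zhang [PZ23] gave the first algorithm with sublinear space and sublinear regret against an oblivious adversary. Aamand, Chen, Nguyen and Silwal [ACNS23] improved their bound, and [PR23] obtained the near-optimal tradeoff.

To our knowledge, the proof in [PR23] is the simplest previously known. Later work on limited feedback builds on it. Braverman et al. [BGWWZ26] extend its pool-and-cover scheme, while Brukhim et al. [BCC26] and Xing et al. [XWHGS26] use its learner as a component.

That proof keeps a pool of sampled experts and evicts one when a combination of the others "covers" it. The analysis asks what would have happened had the best expert been sampled at a given time. The main difficulty is that sampling it changes the rest of the pool. The full proof uses:

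- a hierarchy of sub-pools with randomized merging;
- a recursive pivot argument to bound the size of the pool;
- a division of the samples into active and passive ones;
- logarithmically many threads that inherit each other's pools, analyzed by a walk across their epochs;
- an interval-regret algorithm for a changing pool, built on second-order regret bounds.

It uses $O(\log^{22}(nT))$ words for regret $\widetilde O(\sqrt{nT})$.

### What is new

The algorithm and its proof are new, and they use none of these five components. They rest on two observations.

1. It is enough to remove a $1/\mathrm{polylog}\,T$ *fraction* of the regret of a given baseline, because this step can be repeated.
2. For this weaker goal, a sampled expert needs to be evicted only by *younger* samples. The tokens that could evict a sample are then unaffected by its presence, so the difficulty above disappears.

The memory bound holds by construction. Up to Proposition 3, the proof uses no outside result and no concentration inequality. The last step uses only the textbook bound for exponential weights and the inequalities of Markov and Hoeffding. The logarithmic factors also improve.

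### Borrowed ideas

Following a hypothetical copy of the best expert, and counting the "bad" times from which it would survive, comes from [PZ23, PR23]. Stacking learners appears in [PZ23] and is the usual pattern of online boosting [BHKL15]. The grouping in Section 4 is from [PR23]. Our betting rule is the classical strategy of selling an equal share at each power of two, from online search and one-way trading [EFKT01]. Keeping one recent item per scale resembles the histograms used for sliding windows [DGIM02].

## 2. The ladder

Throughout, $m=\lfloor\log T\rfloor+2$. In this section $1\le n\le T$, and $D$ is the power of two with $\sqrt{nT}\le D<2\sqrt{nT}$. In particular $D\ge n$.

Consider the following betting game. On day $t$ the player chooses nonnegative weights $w_t\in\mathbb R^n$ with $\|w_t\|_1\le1$. Then gains $g_t\in[-1,1]^n$ are revealed, and the player earns $\langle w_t,g_t\rangle$. Later, $g_t(i)$ will be the amount by which expert $i$ beats a baseline.

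Our player, the *ladder*, keeps a list of *tokens* in order of creation. A token consists of an expert, a *score* and a *level*. Several tokens may have the same expert. The list starts empty.

> **The ladder on day $t$.**
>
> 1. **Sample.** Draw a fresh uniform $X_t\in[D]$. If $X_t\le n$, create a token with expert $X_t$, score $0$ and level $0$.
> 2. **Evict.** On each level, delete all tokens except the youngest.
> 3. **Bet.** Each token puts weight $(m-j)/m^2$ on its expert, where $j$ is its level. The sum of these bets is $w_t$.
> 4. **Update.** Each token adds today's gain of its expert to its score. If the score is now negative, the token is deleted. If the score is at least $2^j$, where $j$ is its level, the token moves to level $j+1$.

At creation and after each update, **a token on level $j$ has score less than $2^j$**. This follows by induction, since a day adds at most $1$ to the score and $2^j+1\le2^{j+1}$.

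Reaching level $j\ge1$ requires a score of at least $2^{j-1}$, and scores never exceed $T$. So all levels lie in $\{0,\dots,m-1\}$. After Step 2 there are therefore at most $m$ tokens, each of weight at most $1/m$. Hence $\|w_t\|_1\le1$, and the ladder uses $O(m)$ words.

**Lemma 2.** *Fix the gains $g_1,\dots,g_T$ and an expert $i$. There is a random variable $Z\ge0$ with $\mathbb E Z\le4m\sqrt{nT}$ such that, for every outcome of the draws,*
$$\sum_t\langle w_t,g_t\rangle\ \ge\ \frac1{m^2}\Big(\sum_t g_t(i)-Z\Big).$$

**Proof.** Let $N$ be the number of tokens ever created. Let $\lambda(y)$ be the highest level reached by token $y$, and put
$$\Phi=\sum_y2^{\lambda(y)},$$
where the sum is over all $N$ tokens. We compare both the ladder's earnings and the gain of $i$ with $\Phi$.

**(a) The ladder's earnings.** Fix a token $y$. For $0\le v\le m-1$, let $h_v$ be the total gain of its expert over the days on which $y$ bets from a level at most $v$. A day on level $j$ is counted in exactly $m-j$ of these sums. So $y$ earns $(h_0+\dots+h_{m-1})/m^2$ in total.

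Levels never decrease, so the days counted in $h_v$ form an initial segment of the life of $y$, and $h_v$ is its score at the end of that segment. Thus $h_v\ge-1$, because a token is deleted as soon as its score is negative. If $v<\lambda(y)$, the segment ends with a move to level $v+1$, so $h_v\ge2^v$. Hence $\sum_v h_v\ge2^{\lambda(y)}-1-m$. Summing over the tokens gives
$$m^2\sum_t\langle w_t,g_t\rangle\ \ge\ \Phi-(m+1)N.\tag{1}$$

**(b) The gain of expert $i$.** The *ghost of day $s$* is an imaginary token for expert $i$, created in Step 1 of day $s$ with score $0$ and level $0$. It has no effect on the real tokens. It obeys Step 4, and it is deleted in Step 2 if a real token created after day $s$ is on its level. Call day $s$ *bad* if its ghost is never deleted. Let $B$ be the number of bad days.

Cut $[T]$ into intervals from left to right. If $s$ is the first day not yet used, there are three cases.

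- *Day $s$ is bad.* Take the interval $\{s\}$. The gain of $i$ on it is at most $1$.
- *The ghost of day $s$ is deleted in Step 4 of day $t$.* Take $[s,t]$. The gain of $i$ on it is the ghost's final score, which is negative.
- *The ghost of day $s$ is deleted in Step 2 of day $t$.* Then it shares its level $j$ with a real token $y$ created on a day in $(s,t]$. Take the nonempty interval $[s,t-1]$ and charge it to $y$. The gain of $i$ on it is the ghost's final score, which is less than $2^j\le2^{\lambda(y)}$.

No token is charged twice. Indeed, in the third case $y$ was created by day $t$. All later intervals start on day $t$ or later, so they are charged only to tokens created after day $t$. Therefore
$$\sum_t g_t(i)\ \le\ \Phi+B.\tag{2}$$

**(c) There are few bad days.** A token can be evicted only by a younger one. Since the gains are fixed, the histories of all tokens created after day $s$ are determined by $X_{s+1},\dots,X_T$. These histories determine whether $s$ is bad. So the event that $s$ is bad is independent of $X_s$.

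If $s$ is bad and $X_s=i$, the real token created on day $s$ behaves exactly like the ghost, so it is never deleted. At most $m$ real tokens are never deleted. Hence
$$m\ \ge\ \sum_{s=1}^T\Pr[s\text{ is bad and }X_s=i]\ =\ \frac{\mathbb E B}{D}.\tag{3}$$

Set $Z=B+(m+1)N$. Then (1) and (2) give the claimed inequality. By (3) and $\mathbb E N=nT/D$,
$$\mathbb E Z\le mD+(m+1)\frac{nT}{D}\le(3m+1)\sqrt{nT}\le 4m\sqrt{nT}.\qquad\blacksquare$$

## 3. Stacking ladders

**Proposition 3.** *For all $n\ge1$ and $T\ge2$, there is an algorithm that uses $O(m^4)$ words and, before seeing $\ell_t$, chooses a distribution $p_t$ on $[n]$ with the following guarantee. For every fixed loss sequence, the quantity*
$$R=\sum_t\langle p_t,\ell_t\rangle-\min_i\sum_t\ell_t(i)$$
*satisfies $\mathbb E\max(R,0)\le5m\sqrt{nT}$.*

**Proof.** If $n>T$, always play expert $1$; then $R\le T\le\sqrt{nT}$. So assume $n\le T$.

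Run $K=m^3$ ladders with independent draws, and let $w^k_t$ be the bet of ladder $k$ on day $t$. Let $p_t^0$ be the point mass on expert $1$. For $k=1,\dots,K$ define the distribution
$$p^k_t=w^k_t+\big(1-\|w^k_t\|_1\big)\,p^{k-1}_t.$$
Output $p_t=p_t^K$. When $\ell_t$ arrives, put $a_t^k=\langle p_t^k,\ell_t\rangle$, and give ladder $k$ the gains
$$g^k_t(i)=a^{k-1}_t-\ell_t(i)\in[-1,1].$$
These definitions imply
$$a^k_t=a^{k-1}_t-\langle w^k_t,g^k_t\rangle.\tag{4}$$

The algorithm stores $O(Km)=O(m^4)$ tokens, and they describe $p_t$. By (4), it needs only the losses of expert $1$ and of the experts in these tokens. It can collect them in one pass over $\ell_t$.

Let $i^*$ be a best expert, and put $R_k=\sum_t(a^k_t-\ell_t(i^*))$. Then $R_0\le T$, $R_K=R$, and $\sum_t g^k_t(i^*)=R_{k-1}$.

The gains of ladder $k$ depend only on the losses and on the draws of ladders $1,\dots,k-1$. Conditioned on those draws, the gains are fixed, so Lemma 2 applies. With $\alpha=1/m^2$, the lemma and (4) give
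$$R_k\ \le\ (1-\alpha)R_{k-1}+\alpha Z_k,\qquad Z_k\ge0,\quad\mathbb E Z_k\le4m\sqrt{nT}.\tag{5}$$
Unrolling this recurrence,
$$R\ \le\ (1-\alpha)^K\,T+\sum_{k=1}^K\alpha(1-\alpha)^{K-k}Z_k.$$
The right side is nonnegative. Its first term is at most $e^{-m}T\le1$, and the coefficients of the $Z_k$ sum to at most $1$. Thus $\mathbb E\max(R,0)\le1+4m\sqrt{nT}\le 5m\sqrt{nT}$. $\blacksquare$

## 4. Proof of Theorem 1

We use two textbook facts.

- **Exponential weights** [CL06, Theorem 2.2]. Let $c_1,\dots,c_T\in[0,1]^M$ and $\eta=\sqrt{8\ln M/T}$. Let $\pi_t$ be the distribution on $[M]$ with $\pi_t(u)\propto\exp(-\eta\sum_{s<t}c_s(u))$. Then
$$\sum_t\langle\pi_t,c_t\rangle\le\min_u\sum_tc_t(u)+\sqrt{(T/2)\ln M}.$$
- **Hoeffding's inequality** [Hoe63]. A sum of $T$ independent $[0,1]$-valued random variables exceeds its mean by more than $x>0$ with probability at most $e^{-2x^2/T}$.

**Algorithm.** Let $C_0\ge1$ be a constant such that $C_0m^4$ words suffice for one copy of the algorithm of Proposition 3, together with its cumulative loss and working space. Put
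$$r=\lceil\log(2/\delta)\rceil,\qquad G=\Big\lfloor\frac{S}{C_0m^4r}\Big\rfloor.$$
If $C$ is large enough, then $1\le G\le n$.

Split the experts into $G$ nonempty groups of consecutive indices, each of size at most $2n/G$. On each group, run $r$ independent copies of the algorithm of Proposition 3. There are $M=Gr\le n$ copies, and together they use at most $S$ words.

Run exponential weights over the copies, where the cost $c_t(u)$ of copy $u$ is the expected loss of its distribution on day $t$. Each day, draw a copy from $\pi_t$, and then draw $i_t$ from that copy's distribution.

**Regret.** Consider a group that contains a best expert. By Proposition 3 and Markov's inequality, each of its $r$ copies has $R\le10m\sqrt{2nT/G}$ with probability at least $1/2$. The copies are independent, so at least one meets this bound, except with probability $2^{-r}\le\delta/2$. Exponential weights adds at most $\sqrt{(T/2)\ln n}$ to the loss of that copy.

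Now condition on the draws of all ladders. The daily distributions are then fixed, and the choices $i_t$ are independent. By Hoeffding's inequality, their total loss exceeds its conditional mean by at most $\sqrt{(T/2)\ln(2/\delta)}$, except with probability $\delta/2$.

So with probability at least $1-\delta$ the regret is at most
$$10m\sqrt{2nT/G}+\sqrt{(T/2)\ln n}+\sqrt{(T/2)\ln(2/\delta)}.$$
We have $G\ge S/(2C_0m^4r)$, $m=O(\log T)$, $r=O(\log(1/\delta))$ and $S\le n$. Hence this is $O\big(\sqrt{nT/S}\,\log^3T\sqrt{\log(n/\delta)}\big)$. $\blacksquare$

## 5. Finite precision

The following changes make words of $O(\log(nT))$ bits sufficient.

**Losses.** Round each loss up to a multiple of $1/T$. This changes the regret by at most $1$.

**Baselines.** Set $a_t^0=\ell_t(1)$, and define $a_t^k$ to be the right side of (4) rounded up to a multiple of $1/T$. Before rounding, that value is the convex combination $\langle w_t^k,\ell_t\rangle+(1-\|w^k_t\|_1)a_t^{k-1}$. By induction on $k$,
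$$\langle p^k_t,\ell_t\rangle\le a^k_t\le1.$$
Rounding adds at most $1$ to the right side of the recurrence (5). It therefore adds at most $1/\alpha=m^2=O(m\sqrt T)$ to the bound on $R_K$, which changes only the constant in Proposition 3. In Section 4, use the upper bounds $a^K_t$ as the costs of the copies. All scores and cumulative costs are now multiples of $1/T$ of absolute value at most $T$.

**Sampling.** Each $X_t$ takes exactly $\log D$ fair bits. To draw from $p_t^K$, visit the ladders in the order $K,\dots,1$. In each ladder, select a token with probability equal to its weight, and with the remaining probability pass to the next ladder. If no token is selected, use the first expert of the group.

These choices, and the draw from $\pi_t$, can be made with $O(\log(nT))$-bit precision so that the distribution of $i_t$ changes by at most $1/T$ in total variation. The choice of $i_t$ never affects the stored state. So this adds at most $1$ to the conditional mean in Section 4.
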